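# The implication problem for context-specific independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The implication problem asks which context-specific independence statements follow from the statements that define a model. For labeled DAGs it was known to be coNP-hard. We prove that it is coNEXP-complete, and $\Pi_2^p$-complete when the in-degree is bounded. We characterize the implied statements combinatorially and show that the context-specific independence axioms do not derive all of them. For saturated premises the axioms are complete, and so they derive every statement that holds in a decomposable context-specific model. For positive distributions, implication from saturated premises is PSPACE-complete, already when every context has at most two variables.

## 1. Introduction

A directed acyclic graph (DAG) defines a statistical model through one conditional independence (CI) statement for each node. Every other CI statement that holds in the model can be read from the graph in linear time by $d$-separation. It can also be derived from the defining statements with the semi-graphoid axioms [GVP90].

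Context-specific independence (CSI) is independence that holds only for particular outcomes of the conditioning variables [BFGK96]. A standard directed representation is the *labeled DAG*, or LDAG, in which each edge carries a list of contexts where it has no effect [PNKC15]. Undirected context-specific models are defined by *saturated* statements, which involve all of the variables [NPKC14]. The decomposable context-specific models of Alexandr, Duarte and Vill [ADV24] have descriptions of both kinds.

The *implication problem* is to decide whether a CSI statement follows from the defining statements of such a model. Boutilier, Friedman, Goldszmidt and Koller gave a sound graphical criterion [BFGK96]. Corander, Hyttinen, Kontinen, Pensar and Väänänen proved that the problem is coNP-hard for LDAGs and formulated a sound extension of the semi-graphoid axioms [CHKPV19]. In [ADV24] the problem is singled out as an important open one, and generators of the vanishing ideal are found in the decomposable case. Our first main theorem determines its complexity.

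**Theorem 1.1.** *The implication problem for LDAGs is coNEXP-complete. For LDAGs whose in-degree is at most a fixed constant $c\ge4$, it is $\Pi_2^p$-complete. Both lower bounds hold for regular maximal LDAGs on binary variables.*

It follows unconditionally that the problem lies in neither NP nor coNP. Hence no criterion that certifies dependence by a short witness, such as an active path, can be complete. An exact description of the implied statements is given in Theorem 4.4. The usual axioms fall short already on a small example.

**Theorem 1.2.** *There is a regular maximal LDAG on six binary variables that implies a CSI statement which cannot be derived from its defining statements by the semi-graphoid axioms, specialization and absorption.*

For saturated premises, the same axioms are complete.

**Theorem 1.3.** *A CSI statement is implied by a set of saturated CSI statements if and only if it can be derived from them by the semi-graphoid axioms, specialization and absorption. Deciding this is coNP-complete.*

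As a consequence, the axioms produce every CSI statement that holds in a decomposable context-specific model (Corollary 6.2).

The theorems above follow the usual definitions: labels stand for pairwise statements, and distributions may have zeros. Zeros are essential for Theorems 1.1 and 1.2. If only positive distributions are allowed, the problem for LDAGs drops to coNP (Proposition 4.5). The problem for saturated statements moves in the opposite direction.

**Theorem 1.4.** *For positive distributions, implication from saturated CSI statements is PSPACE-complete, even if all variables are binary, the conclusion is saturated, and each premise has a context of at most two variables. If each premise has a context of at most one variable, then saturated conclusions can be decided in polynomial time.*

The table collects the results.

| Premises | All distributions | Positive distributions |
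|---|---|---|
| LDAG | coNEXP-complete | coNP-complete |
| LDAG of bounded in-degree | $\Pi_2^p$-complete | coNP-complete |
| Saturated statements | coNP-complete | PSPACE-complete |

For *arbitrary* lists of CI statements on binary variables, Makowski proved that implication is coNEXP-hard, and real quantifier elimination gives an exponential space bound [Mak24]. Theorem 1.1 reaches the same hardness with a single labeled graph and has a matching upper bound. Our reduction exploits the failure of the intersection axiom for distributions with disconnected support, described in [Fin11]. Our upper bounds use the principle that independence under all product measures forces a factorization of the sample space, due to Garrabrant [Gar21]; see also [GMW+24]. Without contexts, Theorem 1.3 reduces to the completeness theorems of [GP93, GNV14], and our criterion extends the lattice criterion of [NVG08].

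This paper is organized as follows. Section 2 contains the definitions. In Section 3 we study the example on six variables and prove Theorem 1.2. Section 4 characterizes the statements implied by an LDAG, and Section 5 proves Theorem 1.1. Section 6 treats saturated statements and proves Theorems 1.3 and 1.4.

## 2. Preliminaries

### 2.1. Notation

Let $X_1,\dots,X_p$ be random variables with state spaces $[d_i]=\{1,\dots,d_i\}$, where $d_i\ge2$. Binary variables take the values $0$ and $1$. For $A\subseteq[p]$ put $\mathcal R_A=\prod_{i\in A}[d_i]$, and let $\mathcal R=\mathcal R_{[p]}$. A distribution $f$ on $\mathcal R$ is *positive* if it has no zeros. We also write $f$ for its marginals and conditionals.

A *context* is an element $z\in\mathcal R_D$ for some $D=\operatorname{dom}z\subseteq[p]$. The variables outside $D$ are *free* in $z$. In computational problems the $d_i$ are written in unary.

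### 2.2. Context-specific independence statements

Let $A,B,S,C\subseteq[p]$ be disjoint and let $x_C\in\mathcal R_C$. A distribution $f$ satisfies the *CSI statement*
$$\sigma=(A\perp B\mid S,x_C)$$
if for each $x_S\in\mathcal R_S$ the matrix $\big(f(x_A,x_B,x_S,x_C)\big)_{x_A,x_B}$ has rank at most one. Equivalently, $f(x_A\mid x_B,x_S,x_C)=f(x_A\mid x_S,x_C)$ whenever the left side is defined. The statement is *saturated* if $A\cup B\cup S\cup C=[p]$. We write "rest" for the set $S$ that makes a statement saturated.

We write $\Sigma\models\sigma$ if every distribution that satisfies the statements in $\Sigma$ satisfies $\sigma$. We write $\Sigma\models_+\sigma$ if this holds for every positive distribution.

The following *CSI axioms* are sound for all distributions. Juxtaposition denotes union, and statements with an empty side are always regarded as derived.

1. *Symmetry.* $A\perp B\mid S,x_C$ gives $B\perp A\mid S,x_C$.
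2. *Decomposition.* $A\perp BD\mid S,x_C$ gives $A\perp B\mid S,x_C$.
3. *Weak union.* $A\perp BD\mid S,x_C$ gives $A\perp B\mid SD,x_C$.
4. *Contraction.* $A\perp B\mid SD,x_C$ and $A\perp D\mid S,x_C$ give $A\perp BD\mid S,x_C$.
5. *Specialization.* $A\perp B\mid S\cup\{i\},x_C$ gives $A\perp B\mid S,x_Cx_i$ for every $x_i$.
6. *Absorption.* The statements $A\perp B\mid S,x_Cx_i$ for all $x_i\in[d_i]$ give $A\perp B\mid S\cup\{i\},x_C$.

These include reasoning by cases: $A\perp B\mid x_C$ follows from $A\perp D\mid x_C$ and the statements $A\perp B\mid x_Cx_D$ by axioms 6, 4 and 2.

Let $\Lambda(\sigma)$ be the set of contexts that extend $x_C$, assign a value to every variable in $S$, and leave free at least one variable of $A$ and at least one of $B$.

**Lemma 2.1.** *Let $x\ne y$ be outcomes and let $z$ be their common restriction to the coordinates where they agree. The uniform distribution on $\{x,y\}$ violates $\sigma$ if and only if $z\in\Lambda(\sigma)$.*

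*Proof.* A matrix of rank two occurs exactly when both outcomes contribute to the same matrix, in different rows and different columns. ∎

### 2.3. Labeled DAGs

An *LDAG* $\mathcal G$ is a DAG on $[p]$ with a label $\mathcal L_{ik}\subseteq\mathcal R_{\mathrm{pa}(k)\setminus i}$ on each edge $i\to k$. Labels are given as lists, and unmentioned labels are empty. The *defining statements* of $\mathcal G$ are the local Markov statements of the DAG, together with
$$X_k\perp X_i\mid e\qquad\text{for all } e\in\mathcal L_{ik}.$$
The model $\mathcal M(\mathcal G)$ is the set of distributions that satisfy them [PNKC15, DS21]. The implication problem asks, given $\mathcal G$ and $\sigma$, whether $\mathcal G\models\sigma$.

Let $\Gamma_k$ be the graph on $\mathcal R_{\mathrm{pa}(k)}$ in which two configurations are adjacent if they differ in exactly one coordinate $i$ and their common part lies in $\mathcal L_{ik}$. Then $f\in\mathcal M(\mathcal G)$ if and only if $f$ factorizes according to the DAG and
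$$f(X_k\mid u)=f(X_k\mid u')\quad\text{whenever $u,u'$ are adjacent in $\Gamma_k$ and } f(u)f(u')>0.\tag{2.1}$$

Two conditions from [PNKC15] exclude redundant labelings. An LDAG is *maximal* if $e\in\mathcal L_{ik}$ whenever all extensions of $e$ lie in one component of $\Gamma_k$. It is *regular* if no label is all of $\mathcal R_{\mathrm{pa}(k)\setminus i}$.

## 3. An implication in six variables

Our constructions use a node that can pass on information only if two of its parents determine each other.

**Lemma 3.1.** *Let $T$ be a node of a binary LDAG $\mathcal G$ with parents $T',Y,Q$. Suppose that the edges $T'\to T$ and $Y\to T$ are labeled by all contexts with $Q=0$. If $f\in\mathcal M(\mathcal G)$ and $Q=0$ almost surely, then one of the following holds:*

*(a) $T$ is independent of the vector of its non-descendants;*

*(b) $T'$ is not constant, and either $Y=T'$ almost surely or $Y=1-T'$ almost surely.*

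*In both cases the conditional law of $T$ given its non-descendants is a function of $T'$.*

*Proof.* The parent configurations with $Q=0$ form a $4$-cycle in $\Gamma_T$. If the support of $(T',Y)$ induces a connected subgraph, then (2.1) gives (a). Otherwise the support is a pair of opposite vertices, which is (b). In that case $T'$ determines all parents of $T$. ∎

If $Q$ is a source and $f(Q=0)>0$, then conditioning on $Q=0$ preserves $\mathcal M(\mathcal G)$. Indeed, it changes only the factor of $Q$, and it creates no new configurations of positive probability. So we may assume that $Q=0$ almost surely when we test a statement whose context contains $Q=0$.

**Example 3.2.** Let $\mathcal G$ have the sources $U,T_0,Q$ and three further binary nodes.

- $Y$ has parents $T_0,U$, and $T_0\to Y$ has the label $\{U=1\}$.
- $T$ has parents $T_0,Y,Q$, and $T_0\to T$ and $Y\to T$ are labeled by all contexts with $Q=0$.
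- $Z$ has parents $U,T_0$.

This LDAG is regular and maximal. We claim that it implies
$$\sigma=(U\perp T\mid Z=0,\,Q=0).$$
Assume that $Q=0$ almost surely. In case (a) of Lemma 3.1, $T$ is independent of $(U,Z)$, so $\sigma$ holds. In case (b), $T_0$ is non-constant and independent of $U$, and $Y$ determines it. The statement $Y\perp T_0\mid U=1$ then forces $f(U=1)=0$. So $U$ is constant, and $\sigma$ holds again.

*Proof of Theorem 1.2.* We show that $\sigma$ cannot be derived. Let $f$ be the distribution in which $U,T_0$ are independent uniform bits and
$$Q=0,\qquad Y=T=T_0,\qquad Z=U+T_0 \bmod 2 .$$
It violates $\sigma$, and it satisfies every defining statement except $Y\perp T_0\mid U=1$. Let $\mathcal S$ consist of the statements satisfied by $f$ and all statements whose context contains $U=1$. Then $\mathcal S$ contains the defining statements and does not contain $\sigma$. It remains to show that $\mathcal S$ is closed under the axioms.

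Consider an instance of an axiom other than absorption over $U$, with premises in $\mathcal S$. Either all of its premises have $U=1$ in their context, or none does. In the first case so does the conclusion. In the second case $f$ satisfies the premises, and hence the conclusion.

Now consider absorption over $U$. The premise with $U=0$ lies in $\mathcal S$, so $f$ satisfies it. Given $U=u$, the distribution $f$ is uniform on two outcomes that agree exactly on $(U=u,Q=0)$. By Lemma 2.1, the truth of the premise with $U=u$ does not depend on $u$. So $f$ satisfies both premises, and hence the conclusion. ∎

## 4. Combinatorial characterization of the implied statements

### 4.1. Support stagings

We cover $\mathcal M(\mathcal G)$ by staged tree models [SA08] with prescribed zeros.

**Definition 4.1.** A *support staging* $\pi$ consists of a partition of $\mathcal R_{\mathrm{pa}(k)}$ into *stages* for each node $k$, and a nonempty set $K_s\subseteq[d_k]$ for each stage $s$ of $k$.

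A *response vector* is an element $\xi\in\prod_sK_s$. It generates an outcome $x(\xi)$ in topological order by $x_k=\xi_s$, where $s$ is the stage of $k$ that contains $x_{\mathrm{pa}(k)}$. A parent configuration is *reachable* if it occurs in some $x(\xi)$. We call $\pi$ *admissible* if reachable configurations that are adjacent in $\Gamma_k$ always lie in the same stage.

Let $\mathcal M(\pi)$ be the set of laws of $x(\xi)$, where the $\xi_s$ are independent and the law $\theta_s$ of $\xi_s$ has support $K_s$. These are the distributions
$$f(x)=\prod_k\theta_{s_k,x_k},\qquad\text{where } s_k\ni x_{\mathrm{pa}(k)}.\tag{4.1}$$

**Lemma 4.2.** *The model $\mathcal M(\mathcal G)$ is the union of the models $\mathcal M(\pi)$ over all admissible $\pi$.*

*Proof.* In $\mathcal M(\pi)$ the configurations of positive probability are the reachable ones, so admissibility gives (2.1). Conversely, factorize $f\in\mathcal M(\mathcal G)$, choosing the conditional laws arbitrarily at configurations of probability zero. Put two configurations in one stage if their conditional laws agree, and let $K_s$ be the support of this law. The staging is admissible by (2.1), and $f\in\mathcal M(\pi)$. ∎

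The next lemma is the algebraic core of the theorem of [Gar21]. We include the proof.

**Lemma 4.3.** *Let $t_1,\dots,t_m$ be disjoint groups of indeterminates. Let $(P_{ab})$ be a nonzero matrix of real polynomials, each zero or homogeneous of degree one in every group. Suppose that it has rank at most one whenever each $t_j$ is a positive probability vector. Then there is a partition $[m]=L\sqcup R$ such that $P_{ab}=u_av_b$, where the polynomials $u_a$ involve only groups in $L$ and the polynomials $v_b$ involve only groups in $R$.*

*Proof.* The $2\times2$ minors are multihomogeneous. So they vanish on the positive orthant, and therefore identically. Divide a nonzero column by the greatest common divisor of its entries to obtain a vector $u$. Column $b$ equals $v_bu$ for a rational function $v_b$, and $v_b$ is a polynomial because the entries of $u$ are coprime.

Factors of multihomogeneous polynomials are multihomogeneous. For all nonzero $u_a$ and $v_b$ the multidegrees add up to $(1,\dots,1)$. Hence all nonzero $u_a$ have the same multidegree, which is the indicator vector of a set $L$. ∎

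Fix $\sigma=(A\perp B\mid S,x_C)$ and a context $z=x_Sx_C$. Define
$$F(\pi,z)=\{(x(\xi)_A,\;x(\xi)_B,\;\xi): x(\xi)\text{ extends }z\}\subseteq\mathcal R_A\times\mathcal R_B\times\prod_sK_s .$$
We say that $F(\pi,z)$ *splits* if it is empty, or if for some partition $L\sqcup R$ of the stages it is the Cartesian product of a set of pairs $(x_A,\xi_L)$ and a set of pairs $(x_B,\xi_R)$.

**Theorem 4.4.** *The statement $\sigma$ holds throughout $\mathcal M(\pi)$ if and only if $F(\pi,x_Sx_C)$ splits for every $x_S$. Consequently, $\mathcal G\models\sigma$ if and only if these sets split for every admissible $\pi$.*

*Proof.* On $\mathcal M(\pi)$ we have
$$f(a,b,z)=P_{ab}(\theta):=\sum_{\xi\,:\,(a,b,\xi)\in F(\pi,z)}\ \prod_s\theta_{s,\xi_s}.$$
If $F(\pi,z)$ splits, then $P_{ab}$ is a product $u_av_b$, so the matrix has rank at most one.

Conversely, suppose that $\sigma$ holds and $F(\pi,z)\neq\varnothing$. Lemma 4.3 gives $P_{ab}=u_av_b$ with $u_a$ and $v_b$ in disjoint indeterminates. The monomials of $P_{ab}$ are then exactly the products of a monomial of $u_a$ and a monomial of $v_b$. So $F(\pi,z)$ splits. The last assertion follows from Lemma 4.2. ∎

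### 4.2. Positive distributions

For comparison with Theorem 1.1, we record what the factorization principle gives when zeros are excluded. The positive part of $\mathcal M(\mathcal G)$ is the single model $\mathcal M(\pi_0)$, whose stages are the components of the graphs $\Gamma_k$ and whose sets $K_s$ are the full state spaces.

**Proposition 4.5.** *Deciding whether $\mathcal G\models_+\sigma$ is coNP-complete, also for in-degree at most four.*

*Proof.* Fix $z=x_Sx_C$. Write $\xi=(\eta,\zeta)$, where $\zeta$ collects the responses of the nodes in $\operatorname{dom}z$. Let $y(\eta)$ be the outcome generated when those nodes are set to $z$. For $k\in A\cup B$ put $\varphi_k=y_k(\eta)$. For $k\in\operatorname{dom}z$, let $s_k(\eta)$ be the stage of $y(\eta)_{\mathrm{pa}(k)}$, and let $\varphi_k$ be the indicator of $\zeta_{s_k(\eta)}=z_k$. The outcome $x(\xi)$ extends $z$ exactly when all these indicators equal one, and then $x(\xi)=y(\eta)$.

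Join $k$ and $k'$ if $\varphi_k$ and $\varphi_{k'}$ depend on a common coordinate of $\xi$. We claim that $F(\pi_0,z)$ splits if and only if no path joins $A$ to $B$. If there is no such path, the components of this graph give a splitting.

Conversely, suppose that the set splits along $L\sqcup R$. Let $\zeta^*$ give the response $z_k$ in every stage of every $k\in\operatorname{dom}z$. Every $(\eta,\zeta^*)$ generates an extension of $z$. Hence $y_A$ depends only on $\eta_L$, and $y_B$ only on $\eta_R$.

Let $k\in\operatorname{dom}z$ and let $s$ be a value of $s_k$, say with $s\in L$. Change $\zeta^*$ in the coordinate $s$ only. The new response vector generates an extension of $z$ exactly when $s_k(\eta)\ne s$. Its $R$-part is unchanged, so the event $s_k(\eta)=s$ depends only on $\eta_L$. A nonempty event depending on $\eta_L$ meets every nonempty event depending on $\eta_R$. Thus all values of $s_k$ lie on one side, and $\varphi_k$ depends only on that side. This proves the claim.

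Non-implication is therefore certified by $x_S$, a path, and witnesses for the dependencies along the path. Each evaluation of $\varphi_k$ reads at most $p$ responses, and the stage of a configuration can be computed from the listed labels. So the problem is in coNP.

For hardness, take a 3-DNF formula with terms $E_1,\dots,E_q$ in source variables $W$. Form a chain $T_0\to\dots\to T_q$. Give $T_j$ the variables of $E_j$ as further parents, and label $T_{j-1}\to T_j$ by $\{E_j\}$. Given $W=w$, the $j$th transition is forced to be constant if $w$ satisfies $E_j$, and is unconstrained otherwise. So $T_0\perp T_q\mid W$ is implied exactly when the formula is a tautology. ∎

## 5. Complexity of the implication problem for LDAGs

### 5.1. Upper bounds

Let $F$ be a nonempty subset of a product with $m$ coordinates. Call $J\subseteq[m]$ a *factor* of $F$ if $(y_J,y'_{[m]\setminus J})\in F$ for all $y,y'\in F$. Factors are closed under complement and intersection, so the minimal nonempty factors partition $[m]$. We call them *blocks*. For Boolean formulas, a bound of the following kind appears in [EP15].

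**Lemma 5.1.** *If membership in $F$ is given by a circuit, then the blocks of $F$ can be computed in polynomial time with an NP oracle.*

*Proof.* Find a point $a\in F$ with the oracle. Let $F_i$ be the set of $(y_1,\dots,y_i)$ such that $(y_1,\dots,y_i,a_{i+1},\dots,a_m)\in F$.

Suppose that $J\subseteq[i]$ is a factor of $F_{i+1}$. Then $F_{i+1}=P\times P'$ and $F_i=P\times P''$, with the same set $P$ on the coordinates $J$. So a subset of $J$ is a factor of $F_{i+1}$ if and only if it is a factor of $F_i$.

It follows that the blocks of $F_{i+1}$ not containing $i+1$ are exactly those blocks of $F_i$ that are factors of $F_{i+1}$. The remaining coordinates form one block. Being a factor is a coNP property, so each step takes at most $m$ oracle calls. ∎

**Proposition 5.2.** *The implication problem for LDAGs is in coNEXP. For bounded in-degree it is in $\Pi_2^p$.*

*Proof.* To certify non-implication, guess a support staging $\pi$ and a value $x_S$.

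For bounded in-degree the guess has polynomial size. Reachability is an NP property, so admissibility can be checked with an NP oracle. A nonempty set $F(\pi,x_Sx_C)$ splits exactly when its first two coordinates lie in different blocks, which can be checked by Lemma 5.1. By Theorem 4.4, non-implication is in $\Sigma_2^p$.

In general the guess has exponential size, and admissibility is checked by listing $\mathcal R$. Eliminate one parameter from each stage using $\sum_v\theta_{s,v}=1$. The remaining parameters range over an open set, and each probability (4.1) becomes a polynomial with at most $|\mathcal R|$ monomials. We can expand all minors of $\sigma$ in time polynomial in $|\mathcal R|$ and check that one of them is nonzero. ∎

### 5.2. Lower bounds

A *Boolean system* consists of

- a DAG on a set $W$ of binary variables,
- distinguished sources $U_1,\dots,U_n$ of this DAG, and
- *forbidden contexts* $E_1,\dots,E_q$, each on one, two or three variables of $W$.

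It is *solvable* if each undistinguished variable can be assigned a Boolean function of its parents so that no forbidden context occurs for any value of $(U_1,\dots,U_n)$.

Solvability is NEXP-hard. Indeed, it is NEXP-complete to decide the truth of a dependency quantified Boolean formula
$$\forall u_1,\dots,u_n\ \exists w_1(D_1),\dots,w_m(D_m)\ \psi,$$
in which $w_j$ may depend only on the universal variables in $D_j$ [PRA01]. Give $w_j$ the parent set $D_j$. Add a variable for each gate of $\psi$, with its inputs as parents. Then forbid every wrong gate value and the output $0$.

When all $D_j$ are empty, this is the $\Sigma_2^p$-complete problem $\exists w\,\forall u\,\psi$ [Sto76], and the DAG has in-degree at most two.

Given a Boolean system, we enlarge its DAG to an LDAG $\mathcal G$. Add two sources $Q$ and $T_0$, and write $U_0=T_0$. For $1\le j\le q$ and $1\le i\le n$ add the following binary nodes.

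- $Y_j$ has as parents $T_{j-1}$ and the variables of $E_j$. The edge $T_{j-1}\to Y_j$ has the label $\{E_j\}$.
- $T_j$ has parents $T_{j-1},Y_j,Q$. The edges $T_{j-1}\to T_j$ and $Y_j\to T_j$ are labeled by all contexts with $Q=0$.
- $Z_i$ has parents $U_{i-1},U_i$.

Every label is a proper subset. The only nontrivial components of the graphs $\Gamma_k$ are single edges and full $4$-cycles. So $\mathcal G$ is regular and maximal. The new nodes have in-degree at most four. Put
$$\sigma=(U_n\perp T_q\mid Q=0,\ Z_1=\dots=Z_n=0).$$

A dependence between $U_n$ and $T_q$ has to travel along the path
$$U_n\to Z_n\leftarrow U_{n-1}\to\cdots\to Z_1\leftarrow T_0\to T_1\to\cdots\to T_q .$$
The first half of the path forces every $U_i$ to be random. The second half forces every $E_j$ to have probability zero.

**Proposition 5.3.** *The Boolean system is solvable if and only if $\mathcal G\not\models\sigma$.*

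*Proof.* Suppose that the system is solvable. Let $T_0,U_1,\dots,U_n$ be independent uniform bits, and compute the other variables of $W$ by a solution. Put
$$Q=0,\qquad Y_j=T_j=T_{j-1},\qquad Z_i=U_{i-1}+U_i\bmod2 .$$
This distribution factorizes according to the DAG. The statement $Y_j\perp T_{j-1}\mid E_j$ holds because $E_j$ has probability zero. The statements at $T_j$ hold because each of $T_{j-1},Y_j$ is constant given the other. Given $Z_1=\dots=Z_n=0$, the variables $U_n$ and $T_q$ are equal and uniform. So $\sigma$ fails.

Conversely, let $f\in\mathcal M(\mathcal G)$ violate $\sigma$. We may assume that $Q=0$ almost surely. By Lemma 3.1, the conditional law of $T_j$ given its non-descendants is a kernel $k_j(\,\cdot\mid T_{j-1})$. Summing out the $Y_j$ gives
$$f(w,z,t_0,\dots,t_q)=f(w)\,f(t_0)\prod_{i=1}^nf(z_i\mid u_{i-1},u_i)\prod_{j=1}^qk_j(t_j\mid t_{j-1}).\tag{5.1}$$
In particular, each $T_j$ is independent of $W$. The $U_i$ are independent sources, so given $Z_1=\dots=Z_n=0$ the sequence
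$$U_n,\dots,U_1,T_0,T_1,\dots,T_q$$
is a Markov chain. Its two ends are dependent. Therefore no $U_i$ is almost surely constant, and case (a) of Lemma 3.1 holds at no $T_j$.

So case (b) holds for every $j$: the variable $T_{j-1}$ is non-constant and $Y_j$ is a bijective function of it. Suppose that $f(E_j)>0$. Since $T_{j-1}$ is independent of $W$, it remains non-constant given $E_j$. Then $Y_j$ and $T_{j-1}$ are dependent given $E_j$, which contradicts the label. Hence $f(E_j)=0$ for all $j$.

For each undistinguished variable in $W$ and each parent configuration of positive probability, choose a value of positive conditional probability. Choose arbitrary values at the other configurations. Now fix any value of $(U_1,\dots,U_n)$. Each $U_i$ takes both values with positive probability. By induction along a topological order, the outcome of $W$ generated by our choices has positive probability. It therefore extends no $E_j$, and the system is solvable. ∎

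*Proof of Theorem 1.1.* The upper bounds are Proposition 5.2. The construction of $(\mathcal G,\sigma)$ takes polynomial time, so Proposition 5.3 gives the lower bounds. ∎

**Corollary 5.4.**

1. *The implication problem for LDAGs lies in neither NP nor coNP.*
2. *Deciding whether $\mathcal M(\mathcal G)\subseteq\mathcal M(\mathcal G')$ for two LDAGs is coNEXP-complete.*
3. *Consider a sound system of rules on CSI statements in the given variables. Suppose that the number of premises is bounded and that instances of the rules can be recognized in exponential time. Unless $\mathrm{EXP}=\mathrm{NEXP}$, the system is incomplete for binary LDAGs.*

*Proof.* (1) Membership in coNP gives $\mathrm{NEXP}=\mathrm{NP}$. Membership in NP gives $\mathrm{coNEXP}\subseteq\mathrm{NP}\subseteq\mathrm{NEXP}$, so $\mathrm{coNEXP}=\mathrm{NEXP}=\mathrm{NP}$. Both contradict the nondeterministic time hierarchy theorem.

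(2) For the upper bound, test the polynomially many defining statements of $\mathcal G'$. For hardness, let $\mathcal G'$ be the complete DAG whose order begins with $Q,Z_1,\dots,Z_n,U_n,T_q$. Label $U_n\to T_q$ by the context of $\sigma$. Then $\mathcal M(\mathcal G')$ is the set of distributions that satisfy $\sigma$.

(3) There are at most $6^p$ statements on $p$ binary variables. So the closure of the defining statements under the rules can be computed in exponential time. ∎

## 6. Saturated statements and decomposable context-specific models

Throughout this section $\Sigma$ is a set of saturated statements, and $\sigma=(A\perp B\mid S,x_C)$ is arbitrary.

### 6.1. Completeness of the axioms

**Theorem 6.1.** *The following are equivalent:*

1. *$\Sigma\models\sigma$;*
2. *$\Lambda(\sigma)\subseteq\bigcup_{\tau\in\Sigma}\Lambda(\tau)$;*
3. *$\sigma$ can be derived from $\Sigma$ by the six CSI axioms.*

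*Proof.* The axioms are sound, so (3) implies (1). If a context $z$ violates (2), choose two extensions of $z$ that differ in every free variable. By Lemma 2.1 the uniform distribution on them satisfies $\Sigma$ and violates $\sigma$. So (1) implies (2).

Assume (2). Let $z$ extend $x_C$ with $S\subseteq\operatorname{dom}z$, and let $F$ be its set of free variables. We derive
$$A\cap F\perp B\cap F\mid z\tag{6.1}$$
by induction on $|F|$. The case $\operatorname{dom}z=S\cup C$ and absorption then give $\sigma$.

We may assume that both sides of (6.1) are nonempty, so that $z\in\Lambda(\sigma)$. Then $z\in\Lambda(\tau)$ for some $\tau\in\Sigma$. Since $\tau$ is saturated, its two sides cut $F$ into nonempty sets $F_1$ and $F_2$. Weak union and specialization give
$$F_1\perp F_2\mid z .$$

Put $A_i=A\cap F_i$ and $B_i=B\cap F_i$. Apply the induction hypothesis to all extensions of $z$ to $F_2$, and absorb. This gives $A_1\perp B_1\mid F_2,z$. Contraction with $A_1\perp F_2\mid z$ gives $A_1\perp B_1F_2\mid z$. In the same way we obtain $A_2\perp B_2F_1\mid z$.

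By decomposition and weak union,
$$A_1\perp B_1B_2\mid A_2,z\qquad\text{and}\qquad A_2\perp B_1B_2\mid z .$$
Symmetry and contraction give (6.1). ∎

*Proof of Theorem 1.3.* Completeness is Theorem 6.1, and condition (2) places the problem in coNP. For hardness, take a DNF formula with terms $E_j$ and two further variables $X_a,X_b$. By (2), the statements $a\perp b\mid\text{rest},E_j$ imply $a\perp b\mid\text{rest}$ exactly when the formula is a tautology. ∎

A decomposable context-specific model $\mathcal M(\mathcal T)$ is the model of positive distributions given by a balanced CStree $\mathcal T$ [ADV24]. Let $\mathcal J(\mathcal T)$ be the closure of its defining statements under the six axioms and the intersection axiom, which is sound for positive distributions. We need only the following fact [ADV24, Theorem 5.3]: the minors of the saturated statements in $\mathcal J(\mathcal T)$ generate the homogeneous vanishing ideal of $\mathcal M(\mathcal T)$.

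**Corollary 6.2.** *For a decomposable context-specific model, $\mathcal J(\mathcal T)$ is the set of all CSI statements that hold throughout $\mathcal M(\mathcal T)$.*

*Proof.* Statements in $\mathcal J(\mathcal T)$ hold by soundness. Conversely, suppose that $\sigma$ holds. Its minors then lie in the ideal generated by the minors of the saturated statements in $\mathcal J(\mathcal T)$. So these statements imply $\sigma$ for all distributions, and Theorem 6.1 applies. ∎

### 6.2. Positive distributions

For a function $g$ on $\mathcal R$, let $\Delta_ig$ be $g$ minus its average over $x_i$. Let $f$ be positive and put $g=\log f$. A saturated statement $A'\perp B'\mid S',x_{C'}$ holds for $f$ if and only if, for all $i\in A'$ and $j\in B'$, the function $\Delta_i\Delta_jg$ vanishes at all extensions of $x_{C'}$. Hence $\Sigma$ defines a linear space $V(\Sigma)$ of functions $g$. This space contains every function of a single variable.

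For a context $z$, let $H(z)$ be the following graph on its free variables. Join $i$ and $j$ if $\Delta_i\Delta_jg$ is nonzero at some extension of $z$ for some $g\in V(\Sigma)$.

**Proposition 6.3.** *We have $\Sigma\models_+\sigma$ if and only if, for every $x_S$, no path in $H(x_Sx_C)$ joins $A$ to $B$.*

*Proof.* Put $z=x_Sx_C$. If no path exists, then on the extensions of $z$ every $g\in V(\Sigma)$ is a sum of functions of the components of $H(z)$. This gives the required independence.

Conversely, assume $\Sigma\models_+\sigma$. Choose a generic $g\in V(\Sigma)$, so that it witnesses all edges of $H(z)$. Let $N$ be the set of free variables outside $A\cup B$, and put
$$P_{ab}(t)=\sum_{w\in\mathcal R_N}e^{g(a,b,w,z)}\prod_{k\in N}t_{k,w_k}.$$
For positive $t$ the function $g(x)+\sum_{k\in N}\log t_{k,x_k}$ lies in $V(\Sigma)$. So $(P_{ab}(t))$ has rank one. By Lemma 4.3 and comparison of coefficients, there is a partition $N=L\sqcup R$ such that $e^{g(\cdot,z)}$ is a function of $x_{A\cup L}$ times a function of $x_{B\cup R}$. Thus no edge joins $A\cup L$ to $B\cup R$. ∎

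When contexts have at most one variable, $V(\Sigma)$ has an explicit spanning set. This is a Hammersley–Clifford theorem for the joint distribution; factorizations of the individual conditional distributions are studied in [EBS13].

Call a context $y$ *allowed* if the following holds for each $\tau\in\Sigma$: if $\operatorname{dom}y$ meets both sides of $\tau$, then $\tau$ has a context $X_k=c$ and $y$ assigns to $X_k$ a value other than $c$. Let $\mathbf 1_y$ be the indicator function of the extensions of $y$.

**Proposition 6.4.** *If every context in $\Sigma$ has at most one variable, then $V(\Sigma)$ is spanned by the functions $\mathbf 1_y$ with $y$ allowed.*

*Proof.* Let $y$ be allowed and $\tau\in\Sigma$. Either $\mathbf 1_y$ does not depend on one side of $\tau$, or it vanishes on the context of $\tau$. So $\mathbf 1_y\in V(\Sigma)$.

Now let $0\ne g\in V(\Sigma)$. Write $g=\sum_Dg_D$, where $g_D$ depends only on $x_D$ and has average zero in each of these variables. Take $D$ of maximal size with $g_D\ne0$. Then $g_D=\Delta_Dg$, where $\Delta_D=\prod_{i\in D}\Delta_i$.

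Suppose that $D$ meets both sides of some $\tau\in\Sigma$. If the context of $\tau$ involved no variable of $D$, then $\Delta_Dg$ would vanish on this context. As it depends only on $x_D$, it would vanish everywhere. So the context is $X_k=c$ with $k\in D$, and $\Delta_{D\setminus k}\,g$ vanishes on $X_k=c$.

Let $N_k$ be the set of all values $c$ that arise in this way. As a function of $x_k$, the component $g_D=\Delta_k\Delta_{D\setminus k}\,g$ lies in the span of the functions $\Delta_k\mathbf 1_{X_k=v}$ with $v\notin N_k$. This holds for each $k\in D$, so $g_D$ lies in the tensor product of these spans. Hence it is a linear combination of functions $\Delta_D\mathbf 1_y$, where $y\in\mathcal R_D$ is allowed.

Subtract the same combination of the $\mathbf 1_y$ from $g$. This removes $g_D$ and otherwise changes only components indexed by proper subsets of $D$. The result follows by induction. ∎

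For the lower bound we encode a game with tokens. Let all variables be binary and write
$$g(x)=\sum_{T\subseteq[p]}(-1)^{|T|}\,b_T\prod_{t\in T}x_t .$$
Comparing coefficients in the mixed difference of $g$ gives the following translations.

| Statement | Condition on the coefficients |
|---|---|
| $i\perp j\mid\text{rest},\ X_l=1,\ X_k=0$ | $b_T=b_{T\cup l}$ for all $T\ni i,j$ with $k,l\notin T$ |
| $i\perp j\mid\text{rest},\ X_l=1$ | $b_T=b_{T\cup l}$ for all $T\ni i,j$ with $l\notin T$ |
| $i\perp j\mid\text{rest}$ | $b_T=0$ for all $T\ni i,j$ |
| $i\perp j\mid$ all other variables equal $0$ | $b_{\{i,j\}}=0$ |

Regard $T$ as a set of tokens. The first row is a rule: *token $l$ may be added or removed if $i$ and $j$ are present and $k$ is absent.* The second row is the same rule without $k$. The third row declares every set containing $i$ and $j$ to be *winning*.

If $\Sigma$ consists of statements from the first three rows, then $V(\Sigma)$ consists of the vectors $b$ that are constant under moves and vanish on winning sets. So a statement from the last row is implied exactly when a winning set can be reached from $\{i,j\}$.

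**Proposition 6.5.** *It is PSPACE-hard to decide whether a winning set can be reached from a given set of two tokens.*

*Proof.* Two solutions of a CNF formula are *connected* if they are joined by a sequence of solutions in which each step flips one variable. It is PSPACE-complete to decide whether two given solutions $s\ne t$ of a 3-CNF formula $\varphi$ are connected [GKMP09]. We identify an assignment with its set of true literals, and assume that no clause contains complementary literals.

*Marking the two ends.* With new variables $\kappa$ and $\lambda$, put
$$\varphi_1=\varphi\wedge\bigwedge_{\ell\in s}(\kappa\vee\ell)\wedge\bigwedge_{\ell\in t}(\lambda\vee\ell),\qquad s_1=s\cup\{\neg\kappa,\lambda\}.$$
Then $s_1$ is the only solution of $\varphi_1$ containing $\neg\kappa$. It is connected to a solution containing $\neg\lambda$ exactly when $s$ and $t$ are connected.

*Bounding occurrences.* For each literal $\ell$ that occurs in $\varphi_1$, take a tree with root $\ell$, at most two children per vertex, and one leaf for each occurrence of $\ell$. The vertices other than the root are new variables. Replace each occurrence by its leaf, and add the clause $\neg y\vee y'$ for each child $y$ of a vertex $y'$. In the resulting formula $\varphi_2$, every literal occurs at most twice.

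Solutions of $\varphi_2$ restrict to solutions of $\varphi_1$. Solutions of $\varphi_1$ lift to $\varphi_2$ by giving each tree the value of its root. A step that makes $\ell$ false also lifts: set the tree of $\ell$ to false from the leaves upward, flip the variable, and set the tree of $\neg\ell$ to true from the root downward. Let $s_2$ be the lift of $s_1$. Then $s_2$ is connected to a solution containing $\neg\lambda$ exactly when $s$ and $t$ are connected.

*The game.* The tokens are all literals in the variables of $\varphi_2$, and two further tokens $\alpha,\alpha'$. There are two kinds of rules.

- (R1) A literal $\ell$ may be added or removed if $\neg\ell$ is absent and every clause containing $\neg\ell$ has another literal present. There are at most two such clauses. So this is a union of rules of the permitted form, where $\alpha$ and $\alpha'$ fill any unused positions for present tokens.
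- (R2) The token $\alpha'$ and each literal in $s_1\setminus\{\neg\kappa\}$ may be added or removed if $\alpha$ and $\neg\kappa$ are present.

The game starts from $\{\alpha,\neg\kappa\}$. The winning sets are those that contain $\alpha$ and $\neg\lambda$.

We claim that the literals of every reachable set lie in a solution $x$ connected to $s_2$. Removing a token preserves this. If (R1) adds a literal $\ell\notin x$, its conditions show that flipping this variable in $x$ gives a solution containing the new set. If (R2) adds a literal, then $\neg\kappa\in x$, so $x\supseteq s_1$ already contains it. This proves the claim. Hence a win implies that $s$ and $t$ are connected.

Conversely, (R2) adds $\alpha'$ and all of $s_1$. Using (R1), we add the true tree variables of $s_2$ from the roots downward. We then add the negations of the false ones from the leaves upward. This reaches $s_2\cup\{\alpha,\alpha'\}$. A step between two solutions that replaces $\ell$ by $\neg\ell$ is simulated by removing $\ell$ and then adding $\neg\ell$. Both moves satisfy (R1), because both assignments are solutions. So the game can be won if $s$ and $t$ are connected. ∎

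*Proof of Theorem 1.4.* Hardness follows from Proposition 6.5 and the translation above.

For the upper bound we use Proposition 6.3. Testing an edge of $H(z)$ means testing whether certain linear forms lie in the span of those that define $V(\Sigma)$. This compares the ranks of two matrices of exponential size whose entries can be computed in polynomial time. Rank can be computed in space polylogarithmic in the size of the matrix [Mul87], which is polynomial in our input.

Finally, suppose that every context in $\Sigma$ has at most one variable. A saturated $\sigma$ is implied exactly when no edge of $H(x_C)$ joins $A$ to $B$. By Proposition 6.4, the pair $i,j$ is an edge exactly when some allowed context compatible with $x_C$ has $i$ and $j$ in its domain.

To test this, start with $D=\{i,j\}$. Add $k$ to $D$ whenever $D$ meets both sides of a premise with context $X_k=c$, and record $c$ as excluded for $k$. Every suitable allowed context has the final set $D$ in its domain and avoids the excluded values. So one exists if and only if both of the following hold:

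- no premise with empty context has both sides meeting $D$;
- each $k\in D$ has a value that is not excluded and is compatible with $x_C$.

This test takes polynomial time. ∎

## References

[ADV24] Y. Alexandr, E. Duarte, J. Vill. Decomposable context-specific models. *SIAM J. Appl. Algebra Geom.* 8 (2024). arXiv:2210.11521.

[BFGK96] C. Boutilier, N. Friedman, M. Goldszmidt, D. Koller. Context-specific independence in Bayesian networks. *Proc. UAI*, 1996.

[CHKPV19] J. Corander, A. Hyttinen, J. Kontinen, J. Pensar, J. Väänänen. A logical approach to context-specific independence. *Ann. Pure Appl. Logic* 170 (2019). Conference version in *Proc. WoLLIC*, 2016.

[DS21] E. Duarte, L. Solus. Representation of context-specific causal models with observational and interventional data. arXiv:2101.09271.

[EBS13] A. Edera, F. Bromberg, F. Schlüter. Markov random fields factorization with context-specific independences. arXiv:1306.2295.

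[EP15] P. Emelyanov, D. Ponomaryov. Algorithmic issues of AND-decomposition of Boolean formulas. *Program. Comput. Softw.* 41 (2015).

[Fin11] A. Fink. The binomial ideal of the intersection axiom for conditional probabilities. *J. Algebraic Combin.* 33 (2011).

[Gar21] S. Garrabrant. Temporal inference with finite factored sets. Preprint, 2021.

[GKMP09] P. Gopalan, P. Kolaitis, E. Maneva, C. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM J. Comput.* 38 (2009).

[GMW+24] S. Garrabrant, M. G. Mayer, M. Wache, et al. Factored space models: towards causality between levels of abstraction. arXiv:2412.02579.

[GNV14] M. Gyssens, M. Niepert, D. Van Gucht. On the completeness of the semigraphoid axioms for deriving arbitrary from saturated conditional independence statements. *Inform. Process. Lett.* 114 (2014).

[GP93] D. Geiger, J. Pearl. Logical and algorithmic properties of conditional independence and graphical models. *Ann. Statist.* 21 (1993).

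[GVP90] D. Geiger, T. Verma, J. Pearl. Identifying independence in Bayesian networks. *Networks* 20 (1990).

[Mak24] M. Makowski. On the complexity of the conditional independence implication problem with bounded cardinalities. Preprint, 2024.

[Mul87] K. Mulmuley. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. *Combinatorica* 7 (1987).

[NPKC14] H. Nyman, J. Pensar, T. Koski, J. Corander. Stratified graphical models: context-specific independence in graphical models. *Bayesian Anal.* 9 (2014).

[NVG08] M. Niepert, D. Van Gucht, M. Gyssens. On the conditional independence implication problem: a lattice-theoretic approach. *Proc. UAI*, 2008.

[PNKC15] J. Pensar, H. Nyman, T. Koski, J. Corander. Labeled directed acyclic graphs: a generalization of context-specific independence in directed graphical models. *Data Min. Knowl. Discov.* 29 (2015).

[PRA01] G. Peterson, J. Reif, S. Azhar. Lower bounds for multiplayer noncooperative games of incomplete information. *Comput. Math. Appl.* 41 (2001).

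[SA08] J. Q. Smith, P. E. Anderson. Conditional independence and chain event graphs. *Artificial Intelligence* 172 (2008).

[Sto76] L. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3 (1976).
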